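# Topological Defect Lines and Exponential Vacuum Degeneracy in Coupled Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** A massive flow in two dimensions that preserves an anomalous fusion category $\mathcal C$ of topological defect lines has at least two vacua. We determine how this degeneracy grows when the flow preserves $n$ copies of $\mathcal C$ together with their permutations. For every $\mathcal C$, the least possible number of vacua lies between two constant multiples of $\rho^n$. The integer $\rho$ is the least number of vacua in a *fermionic* phase with symmetry $\mathcal C$, although the coupled theory is bosonic. It is at least $2$ exactly when $\mathcal C$ is anomalous. Massive flows of $n\ge5$ coupled tricritical Ising models thus have at least $2^n$ vacua, and massive self-dual flows of coupled three-state Potts models have at least a constant times $3^n$. If the permutations are dropped, the degeneracy can stay bounded, and this happens exactly when $\mathcal C$ has a tensor functor to a braided fusion category.

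## 1 Introduction

Topological defect lines (TDLs) that survive a renormalization group (RG) flow restrict where it can end. Chang, Lin, Shao, Wang and Yin [1] showed that a preserved line of non-integer quantum dimension excludes a gapped phase with one vacuum. Later work identified the gapped phases of a fusion category $\mathcal C$ with its module categories, the vacua being the simple objects [2–5]. Write $r(\mathcal C)$ for the least number of vacua. Then $r(\mathcal C)=1$ if and only if $\mathcal C$ has a fiber functor [2], and otherwise $\mathcal C$ is called anomalous. Obstructions to fiber functors were developed in [6], and obstructions to all gapped phases, using several symmetries at once, in [7].

These results settle when the vacuum must be degenerate. Finding how degenerate it must be has required classifying module categories case by case. The question is most pressing for $n$ coupled copies of one theory, such as the coupled minimal models of [1, §7.4] and [8, 9]. There the preserved lines often include the wreath product
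$$\mathcal C\wr S_n=\mathcal C^{\boxtimes n}\rtimes S_n .$$
The case of two Fibonacci copies is studied in [10]. The criteria of [1, 2] give only two vacua, however large $n$ is.

Decoupled copies have $r(\mathcal C)^n$ vacua, but one cannot simply multiply. If $\mathcal C$ is braided, all $n$ copies act together on the single module category $\mathcal C$ (see [11]). Permutation symmetry removes this possibility, but even then $r(\mathcal C)^n$ is not the answer in general.

To state the answer, let $N_n(\mathcal C)=r(\mathcal C\wr S_n)$. A *fermionic phase* is a nonzero module category over $\mathcal C\boxtimes\mathrm{sVec}$. Its vacua are the orbits of simple objects under the odd line $\Pi\in\mathrm{sVec}$. Let $\rho$ be the least number of vacua of a fermionic phase. The constants in our bounds are as follows.

- $D$ is the Frobenius–Perron dimension of $\mathcal C$, an algebraic integer.
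- $g$ is the largest positive integer for which $D/g$ is an algebraic integer.
- $p$ is the smallest odd prime that does not divide the norm of $D$.
- $\Lambda=\max(g,\rho^{2p-2})$.

**Theorem 1.** *Let $\mathcal C$ be any fusion category over $\mathbb C$. For all $n\geq1$,*
$$e^{-\Lambda^2}\rho^n\le N_n(\mathcal C)\le 2\rho^n. \tag{1}$$
*For $n\ge\max(2p-1,e^{\Lambda^4})$, the lower bound improves to*
$$N_n(\mathcal C)\ge\rho^n/g. \tag{2}$$
*Moreover, $\rho=1$ if and only if $\mathcal C$ has a fiber functor, and $\rho$ is at least the degree over $\mathbb Q$ of the dimension of any line in $\mathcal C$.*

So the hypothesis of [1], a line of non-integer dimension, forces a degeneracy of order at least $2^n$, and the exact growth rate is $\rho$. No assumption is made on how $S_n$ is realized in the infrared. For the Ising and $\frac12E_6$ categories, $r=3$ and $\rho=2$. The constant $1/g$ in (2) is attained in examples.

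Our second result describes what survives without permutations.

**Theorem 2.** *The sequence $r(\mathcal C^{\boxtimes n})$ is bounded if and only if there is a tensor functor from $\mathcal C$ to a braided fusion category.*

Both theorems concern module categories. They apply to flows through the standard identification of [2–4].

Section 2 collects the properties of Lagrangian algebras that we need. Section 3 treats fermionic phases and proves the upper bound. Section 4 contains the main argument, a structure theorem for permutation-invariant phases. Section 5 completes the proof of Theorem 1 and applies it to specific flows. Section 6 proves Theorem 2, and Section 7 lists what remains open. Two counting lemmas are in Appendix A.

## 2 Definition and properties of gapped phases

Module categories are finite and semisimple, and $|\mathcal M|$ is the number of simple objects of $\mathcal M$. We write $\dim$ for the Frobenius–Perron dimension, which equals $\langle\mathcal L\rangle$ for a line in a unitary theory. A *condensate* is a connected, commutative, separable algebra in a braided fusion category. A prime denotes the centralizer of a fusion subcategory.

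### 2.1 Known properties

**1. (Condensation** [12, §§3, 5], [13, §3.1]**)** Let $E$ be a condensate in a non-degenerate braided fusion category $\mathcal Z$. The local $E$-modules form a non-degenerate category $\mathcal Z_E^0$ of dimension $\dim\mathcal Z/(\dim E)^2$. If $\mathcal Z$ is a Drinfeld center, so is $\mathcal Z_E^0$. We call $E$ *Lagrangian* if $\mathcal Z^0_E=\mathrm{Vec}$.

Condensates containing $E$ are the same as condensates in $\mathcal Z_E^0$, where their dimension is divided by $\dim E$. A free module $x\otimes E$ is local if and only if $x$ centralizes $E$. For a fusion subcategory $\mathcal K$, the part $E\cap\mathcal K$ of $E$ lying in $\mathcal K$ is a condensate, and $\dim\mathcal K\,\dim\mathcal K'=\dim\mathcal Z$.

**2. (Two factors** [13, Theorem 3.6]**)** Let $E$ be a condensate in $\mathcal Z_1\boxtimes\mathcal Z_2$, and put $E_a=E\cap\mathcal Z_a$. There are fusion subcategories $\mathcal K_a\subset(\mathcal Z_a)^0_{E_a}$ and a braid-reversing equivalence $\phi:\mathcal K_1\to\mathcal K_2$ such that, as an $E_1\boxtimes E_2$-module,
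$$E=\bigoplus_{x\in\mathrm{Irr}\,\mathcal K_1}x^*\boxtimes\phi(x).$$
All such data occur. One has $\dim E=\dim E_1\dim E_2\dim\mathcal K_1$. Hence, for non-degenerate factors, $E$ is Lagrangian exactly when $\mathcal K_a=(\mathcal Z_a)^0_{E_a}$ for both $a$.

**3. (Symmetric categories** [14, 15]**)** Every symmetric fusion category has the form $\mathrm{Rep}(G,z)$. Here $G$ is a finite group, and $z$ is a central element with $z^2=1$ that acts as fermion parity. The condensates in $\mathrm{Rep}(G,z)$ are the function algebras $\mathrm{Fun}(G/H)$ with $z\in H$.

**4. (Phases** [12, Proposition 4.8], [16]; see also [5]**)** Indecomposable module categories $\mathcal M$ over a fusion category $\mathcal A$ correspond bijectively to Lagrangian algebras $L$ in the center $Z(\mathcal A)$. The bijection is compatible with autoequivalences of $\mathcal A$.

For a condensate $E\in Z(\mathcal A)$, put $O(E)=\mathrm{Hom}_{\mathcal A}(1,E)$. As an algebra in $\mathcal A$, one has $L=\bigoplus_m\underline{\mathrm{Hom}}(m,m)$, summed over the vacua. So $O(L)$ is the algebra of local operators, that is, of functions on the vacua, and
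$$|\mathcal M|=\dim O(L).$$
If $\mathcal A=\mathcal A_1\boxtimes\mathcal A_2$, then $O(L\cap Z(\mathcal A_1))$ consists of the local operators that commute with the lines of $\mathcal A_2$. These are the functions constant on $\mathcal A_2$-orbits.

### 2.2 A corollary on automorphisms

From now on $\mathcal Z=Z(\mathcal C)$, so that $\dim\mathcal Z=D^2$. The following lemma is the reason for introducing the prime $p$.

**Lemma 3.** *For any $k$ and any condensate $E$ in $\mathcal Z^{\boxtimes k}$, the group $\mathrm{Aut}(E)$ is finite, of order prime to $p$.*

*Proof.* The $E$-bimodules in $\mathcal Z^{\boxtimes k}$ form a fusion category of dimension $D^{2k}$ [17, Corollary 8.14]. Twisting the right action on $E$ by an automorphism gives an invertible bimodule. Distinct automorphisms give non-isomorphic bimodules, because the left-module endomorphisms of $E$ are scalars.

These bimodules span a fusion subcategory of dimension $|\mathrm{Aut}(E)|$. By [17, Proposition 8.15], $D^{2k}/|\mathrm{Aut}(E)|$ is an algebraic integer. Taking norms shows that every prime factor of $|\mathrm{Aut}(E)|$ divides the norm of $D$. ∎

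## 3 Relation to fermionic phases

Fermionic gapped phases and their description by superalgebras are discussed in [18–20]. As a fusion category, $\mathrm{sVec}$ is $\mathrm{Vec}_{\mathbb Z_2}$. A fermionic phase is therefore a $\mathcal C$-module category with a commuting, non-anomalous $\mathbb Z_2$ action. Letting $\Pi$ act trivially gives $\rho\le r(\mathcal C)$, and forgetting $\Pi$ gives $r(\mathcal C)\le2\rho$.

Fix a fermionic phase $\mathcal M$ with $\rho$ vacua. Over $\mathrm{sVec}$, each $\Pi$-orbit spans the category of supermodules over $\mathbb C$ or over the Clifford algebra $\mathrm{Cl}_1$. These have two simple objects and one simple object, respectively. Thus $\mathcal M$ is the category of supermodules over
$$Q=Q_1\oplus\dots\oplus Q_\rho,\qquad Q_a\in\{\mathbb C,\mathrm{Cl}_1\}.$$
The action of $\mathcal C$ is a tensor functor to $Q$-superbimodules [15].

**The value of $\rho$.** Suppose $\rho=1$. Then either $|\mathcal M|=1$, or $\mathcal C$ maps to $\mathrm{sVec}$, which has a tensor functor to $\mathrm{Vec}$. In both cases $\mathcal C$ has a fiber functor. The converse follows from $\rho\le r(\mathcal C)$.

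Next, a line $X\in\mathcal C$ acts on the free abelian group on the $\Pi$-orbits by a $\rho\times\rho$ integer matrix. The Frobenius–Perron dimensions of the objects of $\mathcal M$ are $\Pi$-invariant, so they give an eigenvector with eigenvalue $\dim X$. Hence $\dim X$ has degree at most $\rho$. This proves the last sentence of Theorem 1.

**The upper bound.** The graded tensor product gives a tensor functor from $\mathcal C^{\boxtimes n}$ to $Q^{\otimes n}$-superbimodules. Since the braiding of $\mathrm{sVec}$ is symmetric, $S_n$ acts on $Q^{\otimes n}$ by automorphisms, and this functor is equivariant. The $Q^{\otimes n}$-supermodules therefore form a module category over $\mathcal C\wr S_n$.

The superalgebra $Q^{\otimes n}$ is a sum of $\rho^n$ Clifford algebras, each with at most two simple supermodules. Hence $N_n(\mathcal C)\le2\rho^n$. Physically, one stacks $n$ copies of the fermionic phase and bosonizes only once.

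## 4 Permutation-invariant phases

We now show that no phase does substantially better. Fix an indecomposable $\mathcal C^{\boxtimes n}$-module category $\mathcal M_0$, with Lagrangian algebra $L\in\mathcal Z^{\boxtimes n}$. We regard $L$ as a gapped boundary of $n$ sheets. Let
$$\Gamma=\{\sigma\in S_n:\ \sigma(L)\cong L\text{ as algebras}\}.$$

For a set $S$ of sheets, put $L_S=L\cap\mathcal Z^{\boxtimes S}$, and let $\mathcal Z_S$ be the category of local $L_S$-modules. For disjoint sets $P$ and $S$, Property 2 gives fusion subcategories $\mathcal K_P(S)\subset\mathcal Z_P$ and $\mathcal K_S(P)\subset\mathcal Z_S$ with
$$L_{P\cup S}=\bigoplus_{x\in\mathrm{Irr}\,\mathcal K_S(P)}\theta_P(x)\boxtimes x. \tag{3}$$
Here $\theta_P$ is a bijection onto $\mathrm{Irr}\,\mathcal K_P(S)$. We abbreviate $\{i\}$ to $i$ and $\{i,j\}$ to $ij$.

A simple object of $\mathcal Z_i$ lies in $\mathcal K_i(S)$ exactly when it occurs in $L_{i\cup S}$, viewed in $\mathcal Z_i\boxtimes\mathcal Z^{\boxtimes S}$. These are the anyons on sheet $i$ that can pass through the boundary into the sheets $S$. In particular, $\mathcal K_i(S)$ increases with $S$.

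### 4.1 Moving anyons between sheets

The first lemma needs no symmetry. It is an analogue of the cleaning lemma for stabilizer codes [21].

**Lemma 4.** *If $\{i\}$, $S$ and $T$ partition the sheets, then $\mathcal K_i(T)=\mathcal K_i(S)'$ in $\mathcal Z_i$.*

*Proof.* View $L$ as a Lagrangian algebra in $(\mathcal Z_i\boxtimes\mathcal Z^{\boxtimes S})\boxtimes\mathcal Z^{\boxtimes T}$. Its part in the first factor is $E=L_{i\cup S}$, and $E\cap\mathcal Z_i=1$. By Property 2, every simple local $E$-module occurs in $L$.

A simple $b\in\mathcal Z_i$ therefore lies in $\mathcal K_i(T)$ if and only if $b\boxtimes1$ is a summand of some simple local $E$-module. By Frobenius reciprocity, this says that the free module $(b\boxtimes1)\otimes E$ has a local summand.

This free module is simple, since its endomorphism space is
$$\mathrm{Hom}\big((b^*\otimes b)\boxtimes1,\,E\big)=\mathbb C.$$
So $b\in\mathcal K_i(T)$ if and only if the free module is local. By Property 1 this means that $b\boxtimes 1$ centralizes $E$, or equivalently that $b$ centralizes $\mathcal K_i(S)$. ∎

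**Lemma 5.** *Let $\sigma\in\Gamma$ be a $p$-cycle with $\sigma(i)=j\neq i$. If $\sigma$ fixes $S$ pointwise, then $\mathcal K_i(S)\subset\mathcal K_i(j)$.*

*Proof.* Consider the pairs $(\tau,f)$, where $\tau\in\langle\sigma\rangle$ and $f:\tau(L)\to L$ is an algebra isomorphism. They form an extension of $\mathbb Z_p$ by $\mathrm{Aut}(L)$. By Lemma 3, this group contains an element $(\sigma,f)$ of order $p$.

Since $\sigma$ acts as the identity on $\mathcal Z^{\boxtimes S}$, the map $f$ restricts to an automorphism of $L_S$ of order dividing $p$. By Lemma 3 again, this restriction is the identity. Thus $f$ identifies $\sigma(L_{i\cup S})$ with $L_{j\cup S}$ as $L_S$-modules, and
$$\mathcal K_S(i)=\mathcal K_S(j).$$

Let $a=\theta_i(x)$ be a simple object of $\mathcal K_i(S)$, and put $a'=\theta_j(x)$ for the same $x$. The algebra $L_{ij\cup S}$ contains both $L_{i\cup S}\boxtimes L_j$ and $L_i\boxtimes L_{j\cup S}$. Compare the coefficients of $x$ in (3). We find that $\theta_{ij}(x)$, viewed in $\mathcal Z_i\boxtimes\mathcal Z_j$, contains both $a\boxtimes1$ and $1\boxtimes a'$.

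But $\theta_{ij}(x)$ is a simple $L_{ij}$-module, so it is a summand of $(1\boxtimes a')\otimes L_{ij}$. Hence $a\boxtimes1$ occurs in $(1\boxtimes a')\otimes L_{ij}$. This means that $a\boxtimes a'^*$ occurs in $L_{ij}$, so $a\in\mathcal K_i(j)$. ∎

Call a set $B$ of sheets a *large block* if $|B|\ge2p-1$ and $\mathrm{Alt}(B)\subset\Gamma$. Since $p$ is odd, every $p$-cycle in $B$ then lies in $\Gamma$.

**Lemma 6.** *Let $i$ belong to a large block $B$. Then $\mathcal K_i:=\mathcal K_i(j)$ is the same for all $j\in B\setminus i$, and $\mathcal K_i'=\mathcal K_i$.*

*Proof.* Take distinct $j,j'\in B\setminus i$. Split the sheets other than $i$ into $S\ni j'$ and $T\ni j$, each containing at least $p-1$ elements of $B$. Apply Lemma 5 to a $p$-cycle in $i\cup(T\cap B)$ sending $i$ to $j$, and to one in $i\cup(S\cap B)$ sending $i$ to $j'$. Together with monotonicity, this gives
$$\mathcal K_i(S)\subset\mathcal K_i(j)\subset\mathcal K_i(T)\subset\mathcal K_i(j')\subset\mathcal K_i(S).$$
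All these categories therefore coincide, and Lemma 4 gives $\mathcal K_i'=\mathcal K_i$. ∎

### 4.2 A fermionic phase on each sheet

By Lemma 6, $\mathcal K_i$ is symmetric, so $\mathcal K_i=\mathrm{Rep}(G_i,z_i)$. Its largest condensate is
$$F_i=\mathrm{Fun}(G_i/\langle z_i\rangle).$$
We also regard $F_i$ as a condensate in $\mathcal Z$ containing $L_i$. The group $G_i$ acts on it by right translations, which are algebra automorphisms.

**Lemma 7.** *One has $|G_i|\le g$ and $\dim F_i\in\{D,D/2\}$. The algebra $O(F_i)$ is the algebra of functions on a set with at least $\rho$ elements.*

*Proof.* From $\mathcal K_i'=\mathcal K_i$ we get $|G_i|^2=\dim\mathcal Z_i$, that is, $|G_i|\dim L_i=D$. Since $\dim L_i$ is an algebraic integer, $|G_i|\le g$.

If $z_i=1$, then $\dim F_i=D$ and $F_i$ is Lagrangian. So $O(F_i)$ is the algebra of functions on the vacua of a $\mathcal C$-module category, and there are at least $r(\mathcal C)\ge\rho$ of these.

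If $z_i\neq1$, then $\dim F_i=D/2$. The category $\mathcal Z^0_{F_i}$ is a Drinfeld center of dimension $4$, so it is the toric code or the double semion. It contains the $F_i$-modules in $\mathcal K_i$, which form $\mathrm{sVec}$. The double semion has no fermion, so $\mathcal Z^0_{F_i}$ is the toric code $Z(\mathrm{Vec}_{\mathbb Z_2})$.

The toric code is equivalent to its reverse. Property 2 then gives a Lagrangian algebra $\widehat F$ in $\mathcal Z\boxtimes Z(\mathrm{Vec}_{\mathbb Z_2})$ with $\widehat F\cap\mathcal Z=F_i$. By Property 4, $\widehat F$ defines a fermionic phase, and $O(F_i)$ is the algebra of functions on its $\Pi$-orbits. ∎

### 4.3 Counting vacua

**Proposition 8.** *If $U$ is a union of $k$ disjoint large blocks, then*
$$|\mathcal M_0|\ \ge\ g^{-k}\prod_{i\in U}\dim O(F_i)\ \ge\ g^{-k}\rho^{|U|}. \tag{4}$$

*Proof.* View $L_U$ in $\boxtimes_{i\in U}\mathcal Z_i$, and let $E$ be its part in the symmetric subcategory $\boxtimes_{i\in U}\mathcal K_i$. By Property 3,
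$$E=\mathrm{Fun}\Big(\prod_{i\in U}G_i\Big/H\Big)$$
for some subgroup $H$. Since $E\cap\mathcal K_i=1$, the group $H$ projects onto each $G_i$.

Let $i\ne j$ lie in one block, and let $H_{ij}$ be the image of $H$ in $G_i\times G_j$. By Lemma 6 and (3), $L_{ij}$ lies in $\mathcal K_i\boxtimes\mathcal K_j$ and has dimension $|G_j|$ there. On the other hand,
$$L_{ij}=E\cap(\mathcal K_i\boxtimes\mathcal K_j)=\mathrm{Fun}\big((G_i\times G_j)/H_{ij}\big).$$
So $|H_{ij}|=|G_i|$, and the projection $H_{ij}\to G_i$ is bijective. An element of $H$ is thus determined by one coordinate in each block, and Lemma 7 gives $|H|\le g^k$.

Finally, $E$ contains the $H$-invariant part of $\boxtimes_{i\in U}F_i$. Therefore
$$O(L)\ \supset\ \Big(\bigotimes_{i\in U}O(F_i)\Big)^H .$$
The right side consists of the $H$-invariant functions on a set of $\prod_i\dim O(F_i)$ points. There are at least $\prod_i\dim O(F_i)/|H|$ orbits, and (4) follows. ∎

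Thus invariance under $A_n$ allows the copies to share only a single diagonal gauge group, of order at most $g$. In particular, an $A_n$-invariant phase has at least $\rho^n/g$ vacua as soon as $n\ge2p-1$.

## 5 Constraints on RG flows

### 5.1 A diagnostic for exponential degeneracy

It remains to allow spontaneous breaking of the permutations. Let $\mathcal M$ be a nonzero module category over $\mathcal C\wr S_n$. Choose an indecomposable summand $\mathcal M_0$ of its restriction to $\mathcal C^{\boxtimes n}$, and define $\Gamma$ as in Section 4.

A permutation line carries $\mathcal M_0$ to a summand equivalent to the permuted module category. Hence
$$|\mathcal M|\ge[S_n:\Gamma]\,|\mathcal M_0|. \tag{5}$$
This is the only use made of the permutation lines, so the lower bounds also hold when $S_n$ has an 't Hooft anomaly.

Divide the sheets into *classes*, the orbits of the subgroup generated by the $3$-cycles in $\Gamma$. A transitive group generated by $3$-cycles is alternating, so $\mathrm{Alt}(B)\subset\Gamma$ for every class $B$.

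Suppose there are $q$ classes, of which $k$ are large blocks. Each of the others has at most $2p-2$ sheets. Proposition 8 gives
$$|\mathcal M_0|\ge g^{-k}\rho^{\,n-(2p-2)(q-k)}\ge\Lambda^{-q}\rho^n. \tag{6}$$

Let $\Omega$ contain one sheet from each class. Then $\Gamma\cap\mathrm{Sym}(\Omega)$ contains no $3$-cycle. By Lemma A.1, with $m=\lceil q/2\rceil$,
$$[S_n:\Gamma]\ge[\mathrm{Sym}(\Omega):\Gamma\cap\mathrm{Sym}(\Omega)]\ge m!. \tag{7}$$
Combining (5)–(7) gives
$$|\mathcal M|\ge \frac{m!}{\Lambda^{2m}}\,\rho^n\ge e^{-\Lambda^2}\rho^n,$$
which proves (1).

Now let $n\ge\max(2p-1,e^{\Lambda^4})$. If $q=1$, then (2) is Proposition 8. If $q\ge2$, then $\Gamma$ does not contain $A_n$. Since $n\ge5$, its index is at least $n$, and hence at least $\sqrt{n\,m!}$. Therefore
$$|\mathcal M|\ge\sqrt n\,\Big(\frac{m!}{\Lambda^{4m}}\Big)^{1/2}\rho^n\ge\sqrt n\,e^{-\Lambda^4/2}\rho^n\ge\rho^n .$$
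This completes the proof of Theorem 1. ∎

### 5.2 Examples

**Ising and $\frac12E_6$.** Each category has three simple lines: the identity, a non-anomalous $\mathbb Z_2$ line, and a line of irrational dimension. Each has $r=3$; for $\frac12E_6$ see [1].

Let $\Pi$ act on the regular module category by right multiplication with the $\mathbb Z_2$ line. There are two orbits, so $\rho=2$. Thus $N_n$ is of order $2^n$, and coupling the copies can reduce the degeneracy exponentially below $3^n$.

**Anomalous $\mathbb Z_3$.** Here $g=3$. The group $\mathbb Z_3$ fixes no vacuum, hence no $\Pi$-orbit, so $\rho=3$.

Let $3\mid n$, and consider the subgroup $\mathbb Z_3^{\rm diag}\times S_n$ of $\mathbb Z_3\wr S_n$. The anomaly vanishes on each factor. The mixed Künneth terms vanish because $H_1(S_n)$ and $H_2(S_n)$ are $2$-groups. So this subgroup can remain unbroken, which gives a phase with $3^{n-1}$ vacua. For large $n$ divisible by $3$, the bound (2) is therefore an equality.

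### 5.3 Coupled tricritical Ising models

The deformation $\sum_{i<j}\sigma'_i\sigma'_j$ preserves the Fibonacci line $W_i$ of each copy, together with $S_n$ [1, 9]. Here $\rho=r=2$ and $g=1$, so Theorem 1 gives $N_n=2^n$ for large $n$. In this case the threshold can be lowered to $5$.

**Corollary 9.** *For all $n\ge5$, $N_n(\mathrm{Fib})=2^n$.*

*Proof.* We have $Z(\mathrm{Fib})=\mathrm{Fib}\boxtimes\mathrm{Fib}^{\rm rev}$, and $\mathrm{Fib}^{\boxtimes n}$ has no nontrivial condensate [22]. By Property 2, $L=\bigoplus_xx\boxtimes\phi(x)$ for an autoequivalence $\phi$ of $\mathrm{Fib}^{\boxtimes n}$.

This autoequivalence permutes the lines $W_i$ by some $\pi\in S_n$. Then $\dim O(L)$ is the number of $\pi$-invariant subsets of the sheets. That number is $2^{c(\pi)}$, where $c(\pi)$ counts cycles, including fixed points.

Permuting the sheets conjugates $\pi$. By Lemma A.2, $\pi$ has at least $2^{n-c(\pi)}$ conjugates, so (5) gives $|\mathcal M|\ge2^n$. The decoupled phase attains this value. ∎

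### 5.4 Coupled three-state Potts models

The deformation $\sum_{i<j}\varepsilon_i\varepsilon_j$ preserves $\mathbb Z_3^n$ and $S_n$. It preserves the product $N=\prod_iN_i$ of the duality lines, but not the individual $N_i$ [1, 8]. Theorem 1 therefore gives nothing here. For even $n$ the dimension criterion of [1] is also silent, since $\langle N\rangle=3^{n/2}$ is an integer. Proposition 8 still applies.

**Corollary 10.** *There is a constant $\kappa>0$ such that, for all $n$, every gapped phase preserving $\mathbb Z_3^n$, $S_n$ and $N$ has at least $\kappa\,3^n$ vacua.*

*Proof.* Take $\mathcal C=\mathrm{Vec}_{\mathbb Z_3}$, so that $g=3$ and $p=5$. Since $3/2$ is not an algebraic integer, each $F_i$ is Lagrangian. It is either the electric algebra, with $\dim O=3$, or the magnetic one, with $\dim O=1$.

The line $N$ carries the summand $\mathcal M_0$ to a summand $\mathcal M_1$. The Lagrangian algebra of $\mathcal M_1$ is obtained from $L$ by electric–magnetic duality on every sheet [23]. So $\mathcal M_1$ has the same stabilizer $\Gamma$, and each of its algebras $F_i$ has the opposite type.

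Keep the notation of Section 5.1. Among the sheets in large classes, let $P$ be the set where $F_i$ is electric for $\mathcal M_0$, and put $a=|P|$. At most $8(q-k)$ sheets lie outside large classes. The first inequality in (4) gives
$$|\mathcal M_0|\ge3^{\,a-8q},\qquad|\mathcal M_1|\ge3^{\,n-a-8q}.$$

The set $P$ is $\Gamma$-invariant and is a union of classes. Either $P$ or its complement contains at least $q/2$ classes. Applying Lemma A.1 to representatives of those classes gives
$$[S_n:\Gamma]\ge\binom na\lceil q/4\rceil!.$$
For $b=\min(a,n-a)$, induction on $b$ shows that $\binom na\ge\binom{2b}b\ge\frac12\,3^b$. Apply (5) to the larger of the two summands:
$$|\mathcal M|\ge\tfrac12\,\lceil q/4\rceil!\;3^{-8q}\,3^n.$$
The coefficient of $3^n$ has a positive minimum over $q\geq 1$. ∎

The rate $3$ is optimal for these lines. The category generated by $\mathbb Z_3^n$ and $N$ has $3^n+1$ simple objects, and its regular module category carries an action of $S_n$.

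## 6 Copies without permutation symmetry

We now prove Theorem 2. If $\mathcal B$ is braided, the tensor product $\mathcal B^{\boxtimes n}\to\mathcal B$ is a tensor functor [24]. A tensor functor $\mathcal C\to\mathcal B$ thus gives $r(\mathcal C^{\boxtimes n})\le|\mathcal B|$ for all $n$.

The converse combines Ramsey's theorem with an Eckmann–Hilton argument. We use two facts from [17].

- Up to equivalence, a fusion category has finitely many module categories of a given rank, and finitely many tensor functors to a given fusion category.
- The relative center of a tensor functor $\Phi:\mathcal A\to\mathcal D$ is a fusion category. It consists of objects of $\mathcal D$ with a half-braiding against $\Phi(\mathcal A)$, and is the dual of $\mathcal A\boxtimes\mathcal D^{\rm op}$ with respect to $\mathcal D$.

**A fixed target.** Suppose $r(\mathcal C^{\boxtimes n})\le R$ for all $n$, and take an indecomposable module category $\mathcal M$ of rank at most $R$. Start from one vacuum and add copies of $\mathcal C$ one at a time, each time enlarging its orbit. We reach a set of $s<R$ copies over which $\mathcal M$ is already indecomposable.

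The module endofunctors for these $s$ copies form a fusion category $\mathcal D$. The remaining copies give a tensor functor $\mathcal C^{\boxtimes(n-s)}\to\mathcal D$. Only finitely many $\mathcal D$ can occur, so one of them receives tensor functors from arbitrarily high powers of $\mathcal C$.

**Three identical copies.** Such a functor gives tensor functors $F_i:\mathcal C\to\mathcal D$ and, for $i<j$, natural isomorphisms
$$c^{ij}_{X,Y}:F_i(X)\otimes F_j(Y)\to F_j(Y)\otimes F_i(X).$$
These obey the two hexagon identities. For each $i<j<l$, the maps $c^{ij},c^{il},c^{jl}$ obey the Yang–Baxter equation. After discarding copies, we may assume that all $F_i$ equal one functor $F$.

The group of tensor automorphisms of $F$ is finite, because it embeds in the group of invertible objects of the relative center of $F$. There are finitely many tensor functors $\mathcal C\boxtimes\mathcal C\to\mathcal D$ up to isomorphism. Two maps $c^{ij}$ that define isomorphic functors differ by a pair of automorphisms of $F$.

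Hence the $c^{ij}$ range over a fixed finite set. By Ramsey's theorem there are three copies, which we label $1,2,3$, with $c^{12}=c^{13}=c^{23}=:c$.

**The braided category.** Copies $1$ and $3$ define a tensor functor $\mathcal C\boxtimes\mathcal C\to\mathcal D$, and copy $2$ maps to its relative center. Let $\mathcal B$ be the fusion subcategory generated by this image. Its objects are summands of objects $F(X)$. Its morphisms $F(X)\to F(Y)$ are the maps $f$ in $\mathcal D$ that satisfy, for all $V\in\mathcal C$,
$$c_{V,Y}(1\otimes f)=(f\otimes1)\,c_{V,X},\qquad c_{Y,V}(f\otimes1)=(1\otimes f)\,c_{X,V}. \tag{8}$$

For $f=c_{X,Y}$, the hexagon identities turn (8) into the Yang–Baxter equations for $(V,X,Y)$ and $(X,Y,V)$. So $c_{X,Y}$ is a morphism of $\mathcal B$. By (8), $c$ is natural in both arguments for all morphisms of $\mathcal B$, and it therefore extends to summands. It is a braiding on $\mathcal B$, and $F$ lifts to a tensor functor $\mathcal C\to\mathcal B$. ∎

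## 7 Summary and discussions

An anomaly repeated in $n$ permuted copies costs an entropy of $\log\rho$ per copy in any gapped phase, and this value is attained. Fermions enter because the anyons that can move freely between identical sheets form a symmetric category, which may contain fermions as well as bosons.

Several questions remain. Our bounds constrain massive flows and do not decide whether a given flow is massive. The constant in (1) and the threshold for (2) are surely far from optimal, as Corollary 9 suggests. Both come from phases that break the permutations, since $n\ge2p-1$ suffices otherwise. Finally, when $\mathcal C$ has no tensor functor to a braided fusion category, Theorem 2 shows only that $r(\mathcal C^{\boxtimes n})$ is unbounded. We do not know whether its growth is then always exponential.

## A Two counting lemmas

The first lemma is Bochert's classical argument [25].

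**Lemma A.1.** *A subgroup $\Delta\subset\mathrm{Sym}(\Omega)$ with no $3$-cycle has index at least $\lceil|\Omega|/2\rceil!$.*

*Proof.* Let $\Sigma$ be a smallest subset of $\Omega$ whose pointwise stabilizer in $\Delta$ is trivial. Suppose $|\Sigma|>|\Omega|/2$. Then the complement of $\Sigma$ is smaller, so some $u\neq1$ in $\Delta$ is supported in $\Sigma$.

Choose a point $\alpha$ moved by $u$. By minimality, some $v\ne1$ in $\Delta$ fixes $\Sigma\setminus\alpha$ pointwise, and $v$ must move $\alpha$. The supports of $u$ and $v$ meet only in $\alpha$, so their commutator is a $3$-cycle, a contradiction.

Thus $|\Sigma|\le|\Omega|/2$. Elements of $\Delta$ are determined by their values on $\Sigma$, so $|\Delta|\le|\Omega|!/(|\Omega|-|\Sigma|)!$. ∎

**Lemma A.2.** *For $n\ge5$, every $\pi\in S_n$ has at least $2^{n-c(\pi)}$ conjugates.*

*Proof.* We may assume $\pi\neq1$. Let $\pi$ move $m$ points in $\ell$ nontrivial cycles, so that $n-c(\pi)=m-\ell$. To build conjugates, first choose the support in $\binom nm$ ways. Then fill the cycles in a fixed order of lengths, starting each at the smallest unused point. Different choices give different permutations.

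The number of fillings is a product of $m-\ell$ distinct positive integers, one of which is $m-1$. It is at least $2^{m-\ell-1}$, and at least $2^{m-\ell}$ if $m\ge5$. If $m\le4$, the missing factor of $2$ is supplied by $\binom nm\ge5$. ∎
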